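\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Nearly optimal bounds for the extremal number of tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tight cycle} in an $r$-uniform hypergraph is a cyclic sequence of more than $r$ distinct vertices in which any $r$ consecutive vertices form an edge. S\'os and Verstra\"ete asked how many edges an $n$-vertex $r$-uniform hypergraph can have without containing a tight cycle. We show that it has $O(n^{r-1}\log n\log\log n)$ edges. This improves the bound $O(n^{r-1}(\log n)^5)$ of Letzter, and matches a construction of B.~Janzer up to a factor of $O((\log\log n)^2)$. We also prove that if only the tight cycle of a fixed length $\ell$ divisible by $r$ is forbidden, then the number of edges is $O(n^{r-1+c(\log \ell)/\ell})$, where $c=c(r)$. This confirms a conjecture of Conlon up to the factor $\log \ell$ in the exponent.
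\end{abstract}

\section{Introduction}

For a family $\mathcal{F}$ of $r$-uniform hypergraphs ($r$-graphs, for short), the \emph{extremal number} $\ex(n,\mathcal{F})$ is the largest number of edges that an $n$-vertex $r$-graph can have while avoiding every member of $\mathcal{F}$. Estimating this function is one of the oldest aims of extremal combinatorics, and cycles are among its most studied instances, see the surveys \cite{K11,V16}. This paper is about tight cycles. For $\ell>r$, the \emph{tight cycle} $C^{(r)}_\ell$ has $\ell$ cyclically ordered vertices, and its edges are the sets of $r$ consecutive vertices. We write $\mathcal{C}^{(r)}$ for the family of these cycles over all $\ell>r$.

Every graph with $n$ vertices and $n$ edges has a cycle. S\'os and, independently, Verstra\"ete (see \cite{MPS,V16}) proposed that for $r\geq 3$ the corresponding threshold is given by the $r$-graph of all edges through one vertex, which has $\binom{n-1}{r-1}$ edges. Huang and Ma \cite{HM19} found examples that are larger by a constant factor, and B.~Janzer \cite{J21} showed that even the order of magnitude is different:
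\begin{equation}\label{equ:lower}
\ex(n,\mathcal{C}^{(r)})=\Omega\left(n^{r-1}\frac{\log n}{\log\log n}\right).
\end{equation}
The first upper bound with the correct power of $n$ is due to Sudakov and Tomon \cite{ST22}, who proved $\ex(n,\mathcal{C}^{(r)})\leq n^{r-1}e^{O(\sqrt{\log n})}$. Building on their method, Letzter \cite{L23} obtained $O(n^{r-1}(\log n)^5)$, which is the best previous bound that we know of. Our main result determines the power of the logarithm as well.

\begin{theorem}\label{thm:main}
Let $r\geq 3$. Every $r$-graph on $n$ vertices without a tight cycle has $O(n^{r-1}\log n\log\log n)$ edges.
\end{theorem}

\noindent
Together with (\ref{equ:lower}), this gives $\ex(n,\mathcal{C}^{(r)})=n^{r-1}(\log n)^{1+o(1)}$. The two bounds still differ by a factor of order $(\log\log n)^2$.

Much less is known when a single length $\ell$ is forbidden. If $r\nmid \ell$, then $C_\ell^{(r)}$ is not $r$-partite and its extremal number is $\Theta(n^r)$. If $r\mid \ell$, the deletion method gives $\ex(n,C^{(r)}_\ell)=\Omega(n^{r-1+(r-1)/(\ell-1)})$, and Conlon (see \cite{MPS,ST22}) conjectured an upper bound of the form $O(n^{r-1+c/\ell})$ with $c=c(r)$. The arguments of \cite{ST22,L23} produce cycles whose length grows with $n$, so they do not apply here. An unpublished result of Verstra\"ete (see \cite{ST22}) gives $\ex(n,C_{24}^{(3)})=O(n^{5/2})$. Tomon \cite{T24} showed that $n^{2+\alpha}$ edges in a 3-graph force some triangulated cylinder with $O(\frac1\alpha\log\frac1\alpha)$ vertices, but this cylinder need not be a tight cycle. To our knowledge, it was open for every $r\geq 3$ whether the exponent of $\ex(n,C_\ell^{(r)})$ tends to $r-1$ as $\ell$ grows. We show that it does, at nearly the conjectured rate.

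\begin{theorem}\label{thm:length}
For every $r\geq 3$ there is $c=c(r)>0$ such that, for every fixed $\ell>r$ divisible by $r$,
$$\ex(n,C^{(r)}_\ell)=O\left(n^{r-1+\frac{c\log \ell}{\ell}}\right).$$
\end{theorem}

\section{Preliminaries}

We fix $r\geq 3$ throughout, and logarithms are natural unless a base is shown. An $r$-graph $H$ is identified with its set of edges, so $|H|$ is the number of edges. A \emph{face} of $H$ is an $(r-1)$-element subset of an edge, and its \emph{degree} is the number of edges containing it. We write $F(H)$ for the set of faces, and define the \emph{density} of a nonempty $H$ by
$$\dens(H)=\frac{|H|}{|F(H)|}.$$
Up to a factor of $r$, this is the density used in \cite{ST22}.

Suppose that $H$ is $r$-partite with vertex classes $V_1,\dots,V_r$, indexed modulo $r$. For an edge $e$, let $e^{(i)}=e\setminus V_i$. A \emph{tight path} is a sequence of at least $r-1$ distinct vertices such that a vertex of $V_i$ is always followed by a vertex of $V_{i+1}$, and any $r$ consecutive terms form an edge. The path goes \emph{from} the face $a$ \emph{to} the face $b$ if its first $r-1$ terms form $a$ and its last $r-1$ terms form $b$. Each face has exactly one ordering that is a tight path. We will use the following observation.
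\begin{equation}\label{equ:extend}
\parbox{0.85\textwidth}{If a tight path to $e^{(i)}$ avoids the vertex $v$ of $e$ in $V_i$, then appending $v$ gives a tight path to $e^{(i+1)}$.}
\end{equation}

For a finite set $V$, let $A_p$ denote the random subset containing each element independently with probability $p$. For every real function $\phi$ on the subsets of $V$, differentiation gives the Margulis--Russo formula
\begin{equation}\label{equ:russo}
p\,\frac{d}{dp}\EE\,\phi(A_p)=\EE\sum_{w\in A_p}\big(\phi(A_p)-\phi(A_p\setminus\{w\})\big).
\end{equation}

\subsection{An overview of the proofs}

A random partition shows that an $r$-graph with $n$ vertices and $dn^{r-1}$ edges has an $r$-partite subgraph with at least $\frac{r!}{r^r}dn^{r-1}$ edges. This subgraph has at most $n^{r-1}$ faces, so its density is at least $\frac{r!}{r^r}d$. Hence it suffices to prove the following two statements.

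\begin{theorem}\label{thm:main2}
There is $c=c(r)>0$ such that every $r$-partite $r$-graph $G$ with $m$ faces and $\dens(G)\geq c\log m\log\log m$ contains a tight cycle.
\end{theorem}

\begin{theorem}\label{thm:length2}
There is $c=c(r)\geq 1$ with the following property. Let $0<\alpha\leq \frac12$, let $\ell\geq \frac{c}{\alpha}\log\frac1\alpha$ be divisible by $r$, and let $n$ be sufficiently large in terms of $r,\alpha,\ell$. Then every $r$-partite $r$-graph $G$ with $n$ vertices and $\dens(G)\geq n^{\alpha}$ contains $C^{(r)}_\ell$.
\end{theorem}

\noindent
To deduce Theorem \ref{thm:length}, take $\alpha=c(\log\ell)/\ell$. If $\alpha\leq\frac12$, then Theorem \ref{thm:length2} applies, and otherwise the bound $O(n^{r-1+2\alpha})$ is trivial.

As in \cite{ST22}, both proofs begin by passing to an expanding subgraph, which we do in Section \ref{sect:expansion}. For Theorem \ref{thm:main2}, we split the vertices randomly into two halves, and look for faces $a,b$ with a tight path from $a$ to $b$ through one half and from $b$ to $a$ through the other. This plan is modelled on the work of Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} on rainbow cycles, and we use their key observation. Adapted to our setting, it says that an edge leaving the set reachable through $A$ points to a vertex whose removal from $A$ shrinks this set, or whose addition to $A$ enlarges it.

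There is an additional difficulty here. The last face of a path consists of vertices which must themselves lie in $A$, and adding a single vertex to $A$ can enlarge the reachable set by a huge factor. We therefore test each face $b$ against $A\cup b$ rather than $A$, and discard $b$ if too much is reachable through $A\cup b$. The boundary of the set of remaining faces is controlled by the derivative of one bounded monotone function. Integrating this derivative proves the main lemma, without any concentration estimate. See Sections \ref{sect:paths} and \ref{sect:cycle}.

For Theorem \ref{thm:length2}, we build a random tight walk of length $O(\frac1\alpha\log\frac1\alpha)$ whose last edge is nearly independent of its first. Its transition matrix $Q$ is not symmetric, so it is not clear that there are nondegenerate closed walks. (Indeed, the cycles $C^{(3)}_{3k}$ with $k\geq 2$ do not have the Sidorenko property \cite{CLS}.) The main step is to show that a multiple of the \emph{symmetric} matrix $QQ^{T}$ is also, up to a tiny error, the transition matrix of a tight walk. To achieve this, we retrace a copy of the first walk backwards, and restore the correct cyclic order by inserting steps which move the walk but preserve its distribution. This is done in Section \ref{sect:length}.

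\section{Expansion}\label{sect:expansion}

A set $W$ of faces \emph{splits} an edge $e$ if it contains some, but not all, of the faces of $e$. An $r$-graph with $m$ faces is a \emph{$\kappa$-expander} if every nonempty set $W$ of faces splits at least $\kappa|W|\log(m/|W|)$ edges. The next lemma is an analogue of the expander lemma in \cite{ABSZZ}.

\begin{lemma}\label{lemma:expander}
Let $\kappa>0$, and let $G$ be an $r$-graph with $\dens(G)\geq \kappa\log|F(G)|$. Then $G$ contains a nonempty $\kappa$-expander $H$ in which every face has degree at least $\kappa$.
\end{lemma}

\begin{proof}
Choose a nonempty $H\subset G$ maximizing $\dens(H)-\kappa\log|F(H)|$, and let $d=\dens(H)$ and $m=|F(H)|$. The maximum is nonnegative, so $d\geq \kappa\log m\geq\kappa$. For a nonempty $X\subset F(H)$, let $H[X]$ consist of the edges with all faces in $X$. Then
\begin{equation}\label{equ:induced}
|H[X]|\leq |X|\left(d-\kappa\log\frac{m}{|X|}\right).
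\end{equation}
Indeed, the right-hand side is nonnegative. If $H[X]$ is nonempty, then it has at most $|X|$ faces, so its density is at most $d-\kappa\log(m/|X|)$ by the choice of $H$.

By (\ref{equ:induced}), the number of edges not split by $W$ is at most
$$|W|\left(d-\kappa\log\frac{m}{|W|}\right)+(m-|W|)d=|H|-\kappa|W|\log\frac{m}{|W|},$$
so $H$ is a $\kappa$-expander. Also, at most $(m-1)d=|H|-d$ edges avoid any given face, so every face has degree at least $d$.
\end{proof}

For cycles of bounded length we need stronger expansion, and we can afford a polynomial loss in the density. The choice of subgraph below follows Tomon \cite{T24}.

\begin{lemma}\label{lemma:maximal}
Let $0<\beta<1$, and let $G$ be a nonempty $r$-graph. Then $G$ has a subgraph $H$ with $N\geq 1$ edges and density $d\geq \dens(G)|G|^{-\beta}$ such that every face of $H$ has degree at least $d$, and every $S\subset H$ satisfies
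\begin{equation}\label{equ:maximal}
|F(S)|\geq \frac{1}{d}\,|S|^{1-\beta}N^{\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a nonempty $H\subset G$ maximizing $\dens(H)|H|^{-\beta}$. This gives the bound on $d$, and for nonempty $S$, the inequality $\dens(S)|S|^{-\beta}\leq dN^{-\beta}$ is (\ref{equ:maximal}). In particular, no subgraph of $H$ has density larger than $d$. Hence at most $(|F(H)|-1)d=N-d$ edges avoid any given face.
\end{proof}

\section{Finding tight paths}\label{sect:paths}

In this section, we prove that in an expander most faces can be reached from any given face through a random half of the vertices.

\begin{lemma}\label{lemma:paths}
Let $0<\epsilon\leq\frac12$, and let $H$ be an $r$-partite $\kappa$-expander with $m$ faces, where
$$\kappa\geq 2\cdot 16^r\epsilon^{-2}\big(1+\log(1+\log_2 m)\big).$$
Fix a face $a$, let $b$ be a uniformly random face, and let $A=A_{1/2}$ be an independent random set of vertices. Then with probability at least $1-2\epsilon$, there is a tight path from $a$ to $b$ with all vertices in $A\cup a\cup b$.
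\end{lemma}

\begin{proof}
For any set $A$ of vertices, let $R(A)$ be the set of faces that can be reached from $a$ by a tight path with all vertices in $A$, and let
$$U(A)=\{b\in F(H): b\in R(A\cup b)\}.$$
Both $R(A)$ and $U(A)$ are increasing in $A$. Say that $A$ is \emph{poor} if $|U(A)|\leq(1-\epsilon)m$. We will show that
\begin{equation}\label{equ:goal}
\PP(A_{1/2}\cup a\text{ is poor})\leq\epsilon.
\end{equation}
This implies that $b\in U(A_{1/2}\cup a)$ with probability at least $1-2\epsilon$, which is the statement of the lemma.

Fix a real number $t$ with $1\leq t\leq m$. Let $\D$ be the family of poor sets $A$ with $|R(A)|\leq t$, and note that $\D$ is closed under taking subsets. Define
$$W(A)=\{b\in U(A): A\cup b\in\D\}\qquad\text{and}\qquad \phi(A)=\min\{|R(A)|,t\}+t\cdot\mathbf{1}[A\notin\D].$$
The function $\phi$ is increasing and takes values in $[0,2t]$.

Given a set $B$ of vertices, call an edge $e\subset B$ \emph{critical for $B$} if there is $w\in e$ such that the face $b=e\setminus\{w\}$ satisfies one of the following.
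\begin{enumerate}
\item $B\in\D$ and $b\in R(B)\setminus R(B\setminus\{w\})$.
\item $B\notin\D$, $B\setminus\{w\}\in\D$ and $b\in R(B\setminus\{w\})$.
\end{enumerate}

\begin{claim}\label{claim:count}
At most $\sum_{w\in B}\big(\phi(B)-\phi(B\setminus\{w\})\big)$ edges are critical for $B$.
\end{claim}

\begin{proof}
Fix $w\in B$, and count the faces $b$ satisfying 1 or 2. If $B\in\D$, then their number is $|R(B)|-|R(B\setminus\{w\})|=\phi(B)-\phi(B\setminus\{w\})$. If $B\notin \D$ and $B\setminus\{w\}\in\D$, then their number is at most $t\leq\phi(B)-\phi(B\setminus\{w\})$. Otherwise there are none. As $w$ and $b$ determine $e$, the claim follows.
\end{proof}

\begin{claim}\label{claim:split}
If $W(A)$ splits the edge $e$, then $e$ is critical for $A\cup e$.
\end{claim}

\begin{proof}
Going around the faces of $e$ in cyclic order, we find $i$ such that $b=e^{(i)}\in W(A)$ and $b'=e^{(i+1)}\notin W(A)$. Write $e=b\cup\{v\}=b'\cup\{u\}$ and $B=A\cup e$. We know that $A\cup b\in\D$ and $b\in R(A\cup b)$.

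Suppose first that $B\notin\D$. Then $B\neq A\cup b$, so $A\cup b=B\setminus\{v\}$, and condition 2 holds with $w=v$.

Now suppose that $B\in\D$. We have $b\in R(B)$. If $b\notin R(B\setminus\{v\})$, then condition 1 holds with $w=v$. Otherwise, some tight path from $a$ to $b$ inside $B$ avoids $v$, so $b'\in R(B)$ by (\ref{equ:extend}). On the other hand, $A\cup b'\subset B$ belongs to $\D$ and $b'\notin W(A)$, so $b'\notin R(A\cup b')$. As $B\setminus\{u\}\subset A\cup b'$, we get $b'\notin R(B\setminus\{u\})$, and condition 1 holds with $w=u$.
\end{proof}

Let $\frac14\leq p\leq\frac12$. The set $A_p\cup e$ has the distribution of $A_p$ conditioned on $e\subset A_p$, so
$$\PP(e\text{ is critical for }A_p\cup e)\leq p^{-r}\,\PP(e\text{ is critical for }A_p).$$
Sum this over all edges, and apply the two claims and (\ref{equ:russo}). We obtain
\begin{equation}\label{equ:upper}
\EE\big|\{e\in H: W(A_p)\text{ splits }e\}\big|\leq p^{1-r}\frac{d}{dp}\EE\,\phi(A_p)\leq 4^{r-1}\frac{d}{dp}\EE\,\phi(A_p).
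\end{equation}

Next, we bound the left-hand side from below. Let $\mathcal{E}_t$ be the family of poor sets $A$ with $t/2<|R(A)|\leq t$. If $A\in\mathcal{E}_t$, then $A\in\D$, and hence $R(A)\subset W(A)\subset U(A)$. Therefore, $x=|W(A)|$ lies in the interval $[t/2,(1-\epsilon)m]$. The function $x\log(m/x)$ is concave and at most $m/2$, and its value at $(1-\epsilon)m$ is at least $\epsilon m/2$. Thus
$$x\log\frac mx\geq\min\left\{\frac t2\log\frac{2m}{t},\ \frac{\epsilon m}{2}\right\}\geq\frac{\epsilon t}{2}\log\frac{2m}{t}.$$
As $H$ is a $\kappa$-expander, (\ref{equ:upper}) gives
$$\frac{\epsilon\kappa t}{2}\log\frac{2m}{t}\cdot\PP(A_p\in\mathcal{E}_t)\leq 4^{r-1}\frac{d}{dp}\EE\,\phi(A_p).$$
Integrating, and using $0\leq \phi\leq 2t$, we arrive at
\begin{equation}\label{equ:scale}
\int_{1/4}^{1/2}\PP(A_p\in\mathcal{E}_t)\,dp\leq\frac{4^r}{\epsilon\kappa\log(2m/t)}.
\end{equation}

It remains to sum over the scales. Let $J=1+\lfloor\log_2 m\rfloor$. If $A$ is poor and contains $a$, then $1\leq|R(A)|\leq m$, so $A\in\mathcal{E}_t$ with $t=2^{1-j}m$ for some $j\in\{1,\dots,J\}$. For this $t$, we have $\log(2m/t)\geq j/2$. Hence, by (\ref{equ:scale}),
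\begin{equation}\label{equ:sum}
\int_{1/4}^{1/2}\PP(a\subset A_p\text{ and }A_p\text{ is poor})\,dp\leq\frac{2\cdot4^r}{\epsilon\kappa}\sum_{j=1}^{J}\frac1j\leq 4^{-r}\epsilon.
\end{equation}
The integrand equals $p^{r-1}\,\PP(A_p\cup a\text{ is poor})$. Since subsets of poor sets are poor, this is at least $4^{1-r}\,\PP(A_{1/2}\cup a\text{ is poor})$. The interval of integration has length $\frac14$, so (\ref{equ:goal}) follows.
\end{proof}

\section{Finding a tight cycle}\label{sect:cycle}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\kappa=c\log\log m$, and let $H\subset G$ be the $\kappa$-expander given by Lemma \ref{lemma:expander}. Write $m'=|F(H)|$, so that $3\leq m'\leq m$. If $c$ is sufficiently large, then $\kappa\geq 4r^2$, and Lemma \ref{lemma:paths} applies to $H$ with $\epsilon=\frac18$.

First, we check that most pairs of faces are disjoint. If a vertex $v$ lies in $k$ faces, then it lies in at least $k\kappa/(r-1)$ edges. Removing $v$ from these edges gives distinct faces, so $k\leq (r-1)m'/\kappa$. Therefore, each face meets at most $r^2m'/\kappa\leq m'/4$ faces.

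Choose two uniformly random faces $a,b$ and a random set $A=A_{1/2}$, all independently. The complement $\overline{A}$ has the same distribution as $A$. By Lemma \ref{lemma:paths} and the previous paragraph, each of the following fails with probability at most $\frac14$.
\begin{enumerate}
\item The faces $a$ and $b$ are disjoint.
\item There is a tight path $P$ from $a$ to $b$ inside $A\cup a\cup b$.
\item There is a tight path $P'$ from $b$ to $a$ inside $\overline{A}\cup a\cup b$.
\end{enumerate}
Fix an outcome in which all three hold. Then $P$ has the form $a,X,b$ and $P'$ has the form $b,X',a$, where the (possibly empty) sequences $X$ and $X'$ lie in $A\setminus(a\cup b)$ and $\overline{A}\setminus(a\cup b)$, respectively. The cyclic sequence $a,X,b,X'$ consists of at least $2r-2>r$ distinct vertices. Any $r$ consecutive terms of it are consecutive in $P$ or in $P'$, so it is a tight cycle.
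\end{proof}

\section{Finding a tight cycle of given length}\label{sect:length}

In this section, we prove Theorem \ref{thm:length2}. Set
$$\beta=\frac{\alpha}{2r},\qquad k=\left\lceil\frac2\beta\log\frac6\beta\right\rceil,\qquad t=rk,$$
and choose $c=c(r)$ so large that the assumption on $\ell$ implies $\ell\geq4(r+1)t$. Let $H\subset G$ be given by Lemma \ref{lemma:maximal}, with $N$ edges and density $d$. Since $|G|\leq n^r$, we have
$$d\geq n^{\alpha/2}\qquad\text{and}\qquad N\leq d^{1/\beta}.$$
In particular, we may assume that $d$ is sufficiently large in terms of $r$, $\alpha$ and $\ell$.

Following \cite{ST22}, a \emph{$j$-block} is the set of all edges of $H$ containing a given face disjoint from $V_j$. The $j$-blocks partition $H$, and each has size at least $d$. For a function $g$ on $H$ and $B\subset H$, write $g(B)=\sum_{e\in B}g(e)$.

A \emph{walk} of length $s$ is a sequence of edges $e_0,\dots,e_s$ such that $e_{j-1}$ and $e_j$ lie in the same $j$-block for $j=1,\dots,s$. The \emph{new vertex} $x_j$ of step $j$ is the vertex of $e_j$ in $V_j$. If $s=\ell$ and $e_\ell=e_0$, then $e_j=\{x_{j-r+1},\dots,x_j\}$ for every $j$, with indices modulo $\ell$. Hence it is enough to find a closed walk of length $\ell$ whose new vertices are distinct.

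A \emph{strategy} of length $s$ is a family of numbers $q^f_j(e,e')$, where $1\leq j\leq s$ and $f,e,e'\in H$, such that $q_j^f(e,e')=0$ unless $e$ and $e'$ lie in the same $j$-block, and
$$0\leq q_j^f(e,e')\leq d^{-1/3},\qquad \sum_{e'\in H}q_j^f(e,e')\leq 1.$$
A strategy describes a random walk, which may depend on its starting edge $f$. At step $j$, the walk moves from $e$ to $e'$ with probability $q^f_j(e,e')$, and it dies with the remaining probability. The \emph{weight} of a walk $e_0,\dots,e_s$ is $\prod_{j=1}^s q_j^{e_0}(e_{j-1},e_j)$. The \emph{matrix} of the strategy is the $N\times N$ matrix whose $(f,e)$ entry is the total weight of the walks of length $s$ from $f$ to $e$.

Our first lemma gives a strategy whose last edge depends only weakly on the first.

\begin{lemma}\label{lemma:flat}
There is a strategy of length $t$ with the following properties, where $Q_j(f,e)$ is the probability that the walk started at $f$ is alive and at $e$ after $j$ steps.
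\begin{enumerate}
\item $\sum_{e}Q_t(f,e)\geq 2^{-t}$ for every $f$.
\item $Q_t(f,e)\leq d^{1/6}/N$ for every $f$ and $e$.
\item $h_j(e):=\sum_f Q_j(f,e)\leq 2^j$ for every $e$ and $0\leq j\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $f$, and write $g_j=Q_j(f,\cdot)$, so that $g_0$ is the indicator of $f$. Group the steps into $k$ rounds of $r$ steps, and let
$$\Lambda_i=\max\left\{d^{1/6},\ d^{(1-\beta/2)^i/\beta}\right\}.$$
Then $\Lambda_0=d^{1/\beta}\geq N$ and $\Lambda_k=d^{1/6}$. We define the strategy so that after $i$ rounds the current function is at most $\Lambda_i/N$ everywhere.

Suppose that this holds for some $i<k$, let $\Lambda=\Lambda_i$, and let $j$ be a step of the next round. Call a $j$-block \emph{light} if the average of $g_{j-1}$ on it is at most $\Lambda^{1-\beta/2}/N$, and \emph{heavy} otherwise. A heavy block $B$ satisfies
\begin{equation}\label{equ:heavy}
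g_{j-1}(B)>d\Lambda^{1-\beta/2}/N.
\end{equation}
Consider two cases.
\begin{itemize}
\item[] \emph{Case 1.} The light blocks carry at least half of $g_{j-1}(H)$. Put $q^f_j(e,e')=1/|B|$ if $e,e'$ lie in the same light block $B$, and $0$ otherwise. Then $g_j$ is the average of $g_{j-1}$ on each light block, and vanishes elsewhere.
\item[] \emph{Case 2.} The heavy blocks carry more than half of $g_{j-1}(H)$. Put $q^f_j(e,e')=g_{j-1}(e')/g_{j-1}(B)$ if $e,e'$ lie in the same heavy block $B$, and $0$ otherwise. Then $g_j$ agrees with $g_{j-1}$ on the heavy blocks, and vanishes elsewhere.
\end{itemize}
In neither case does the maximum of the function increase, so $g_{j-1}\leq\Lambda/N$ throughout the round. The transition probabilities are at most $1/d$ in Case 1, and at most $\Lambda^{\beta/2}/d\leq d^{-1/2}$ in Case 2, by (\ref{equ:heavy}). Also, $g_j(H)\geq g_{j-1}(H)/2$ in both cases, which gives property 1.

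If Case 1 occurs at some step of the round, then the function at the end of the round is at most $\Lambda^{1-\beta/2}/N\leq\Lambda_{i+1}/N$, as required. Suppose that Case 2 occurs at all $r$ steps, and let $S$ be the support of the function at the end of the round. Then $|S|\geq 2^{-t}N/\Lambda$, so by (\ref{equ:maximal}),
$$|F(S)|\geq 2^{-t}\Lambda^{\beta-1}N/d.$$
On the other hand, the faces of $S$ correspond to the blocks meeting $S$, and each such block was heavy at one of the $r$ steps. As $g_{j-1}(H)\leq 1$, inequality (\ref{equ:heavy}) gives
$$|F(S)|\leq r\Lambda^{\beta/2-1}N/d.$$
Hence $d^{\beta/12}\leq\Lambda^{\beta/2}\leq r2^t$, which is false for large $d$. This proves property 2.

Finally, in both cases $g_j(e)$ is at most $g_{j-1}(e)$ plus the average of $g_{j-1}$ on the $j$-block of $e$. Summing over $f$ gives $\max h_j\leq 2\max h_{j-1}$. As $h_0\equiv1$, property 3 follows.
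\end{proof}

Let $Q=Q_t$, and define the symmetric nonnegative matrix $M=2^{-t}QQ^T$. By Lemma \ref{lemma:flat}, the entries of $M$ are at most $d^{1/6}/N$, and its row sums satisfy $2^{-t}\sum_e Q(f,e)h_t(e)\leq1$. By the Cauchy--Schwarz inequality, the sum of all entries is $2^{-t}\sum_e h_t(e)^2\geq 8^{-t}N$. So $M$ has an eigenvalue of size at least $8^{-t}$, and
\begin{equation}\label{equ:trace}
\tr(M^4)\geq 8^{-4t}.
\end{equation}
The next lemma shows that $M$ is almost the matrix of a strategy.

\begin{lemma}\label{lemma:reverse}
Let $s\geq(r+1)t$ be divisible by $r$. Then there is a strategy of length $s$ whose matrix $M'$ satisfies $M'\leq M$ entrywise, and the entries of $M-M'$ sum to at most $sNd^{-1/2}$.
\end{lemma}

\begin{proof}
Fix the starting edge $f$, and let $\omega$ be the weight function of the strategy from Lemma \ref{lemma:flat}. For $0\leq j\leq t$, define
$$u_j(e)=2^{-t}\sum_{\substack{e_0,\dots,e_t\\ e_j=e}}\omega(e_0,\dots,e_t)\,Q(f,e_t),$$
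where the sum is over walks with any starting edge $e_0$. These functions have the following properties.
\begin{enumerate}
\item $u_0(e)=M(f,e)$ and $u_t(e)=2^{-t}h_t(e)Q(f,e)$.
\item $u_j(e)\leq 2^{-t}h_j(e)\,d^{1/6}/N\leq d^{1/6}/N$.
\item $u_j(B)=u_{j-1}(B)$ for every $j$-block $B$, because $e_{j-1}$ and $e_j$ always lie in the same $j$-block.
\end{enumerate}

We will move from $u_t$ back to $u_0$. Define functions $g_t,\dots,g_s$ as follows. Let $g_t=u_t$, and divide the steps $t+1,\dots,t+rt$ into $t$ rounds of $r$ steps. In a round which starts with $u_j$, switch to $u_{j-1}$ at the step whose index is congruent to $j$ modulo $r$. At all other steps, including those after step $t+rt$, leave the function unchanged. Then $g_s=u_0$, and by property 3,
\begin{equation}\label{equ:blocks}
g_i(B)=g_{i-1}(B)\quad\text{for every $i$-block $B$ and every }t<i\leq s.
\end{equation}

In the first $t$ steps, we follow the strategy of Lemma \ref{lemma:flat}, except that the probability of moving to $e'$ at step $t$ is multiplied by $2^{-t}h_t(e')\leq1$. The distribution after $t$ steps is then $g_t$. For $i>t$, and for $e,e'$ in the same $i$-block $B$, let
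$$q_i^f(e,e')=\begin{cases}g_i(e')/g_i(B)&\text{if }g_i(B)\geq d^{1/2}/N,\\ 0&\text{otherwise.}\end{cases}$$
By property 2, these numbers are at most $d^{1/6-1/2}=d^{-1/3}$, so we have defined a strategy.

By (\ref{equ:blocks}) and induction, the distribution after $i\geq t$ steps is pointwise at most $g_i$. In particular, $M'(f,\cdot)\leq M(f,\cdot)$. The walk can die at a step $i>t$ only in an $i$-block $B$ with $g_{i-1}(B)<d^{1/2}/N$. There are at most $N/d$ such blocks, so this happens with probability at most $d^{-1/2}$. Since $g_t(H)=g_s(H)$, we conclude that $\sum_e(M(f,e)-M'(f,e))\leq sd^{-1/2}$. Summing over $f$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length2}]
Write $\ell=s_1+s_2+s_3+s_4$, where each $s_i\geq(r+1)t$ is divisible by $r$. Take the strategies of these lengths given by Lemma \ref{lemma:reverse}, and let $M_1,\dots,M_4$ be their matrices. Cut each closed walk of length $\ell$ into four segments of lengths $s_1,\dots,s_4$, and define its weight as the product of the weights of the segments in the respective strategies.

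The total weight of the closed walks is $\tr(M_1M_2M_3M_4)$. The row sums of $M$ are at most 1, so the entries of $M^3$ are at most $d^{1/6}/N$. Replacing the four factors by $M$ one at a time, and using $0\leq M_i\leq M$ and (\ref{equ:trace}), we get
\begin{equation}\label{equ:total}
\tr(M_1M_2M_3M_4)\geq \tr(M^4)-\sum_{i=1}^4\tr\big((M-M_i)M^3\big)\geq 8^{-4t}-\ell d^{-1/3}.
\end{equation}

Now fix two distinct steps, and consider the closed walks in which these steps have the same new vertex. One of the four segments contains neither step. Given its first and last edge, the total weight of the choices for this segment is at most $d^{1/6}/N$. Read the other three segments in cyclic order, starting at the end of the omitted one. For each of the $N$ starting edges, their weight is the probability of a trajectory of a random walk in which every move has conditional probability at most $d^{-1/3}$. An edge in a given $j$-block is determined by its vertex in $V_j$, so at the later of the two steps, at most one move repeats the new vertex of the earlier step. Hence the closed walks under consideration have total weight at most
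$$\frac{d^{1/6}}{N}\cdot N\cdot d^{-1/3}=d^{-1/6}.$$
Summing over all pairs of steps, the closed walks with a repeated new vertex have total weight at most $\ell^2d^{-1/6}$. For large $d$, this is less than the right-hand side of (\ref{equ:total}). So some closed walk has $\ell$ distinct new vertices, and these form a copy of $C^{(r)}_\ell$.
\end{proof}

\section{Concluding remarks}

We have shown that for every $r\geq3$, the ratio $\ex(n,\mathcal{C}^{(r)})/n^{r-1}$ is $O(\log n\log\log n)$, while it is $\Omega(\log n/\log\log n)$ by \cite{J21}. We were not able to determine its exact order, but we expect the lower bound to be correct.

\begin{conjecture}\label{conj:order}
For every $r\geq 3$, we have $\ex(n,\mathcal{C}^{(r)})=\Theta\left(n^{r-1}\frac{\log n}{\log\log n}\right)$.
\end{conjecture}

Theorem \ref{thm:length} also stops short of Conlon's conjecture, by the factor $\log\ell$ in the exponent. The two losses have a common source, namely that expansion slows down as a set approaches the whole hypergraph. This produces the harmonic sum in (\ref{equ:sum}), and the factor $\log(6/\beta)$ in the number of rounds in Lemma \ref{lemma:flat}. Removing either one seems to require closing a cycle well before the paths have spread over the expander.

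The two problems are related in another way. As observed in \cite{J21}, if an $(r-1)$-partite $(r-1)$-graph has no tight cycle of length at most $(r-1)k$, then joining each of its edges to each of $k$ new vertices gives an $r$-graph with no tight cycle at all. We therefore expect that for $r\geq4$, a proof of Conjecture \ref{conj:order} will have to include a version of Conlon's conjecture for cycles of length about $\log n/\log\log n$.

\begin{thebibliography}{99}

\bibitem{ABSZZ} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir, Essentially tight bounds for rainbow cycles in proper edge-colourings, \emph{Proc. Lond. Math. Soc.} 130 (2025), e70044.

\bibitem{CLS} D. Conlon, J. Lee and A. Sidorenko, Extremal numbers and Sidorenko's conjecture, arXiv:2307.04588.

\bibitem{HM19} H. Huang and J. Ma, On tight cycles in hypergraphs, \emph{SIAM J. Discrete Math.} 33 (2019), 230--237.

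\bibitem{J21} B. Janzer, Large hypergraphs without tight cycles, arXiv:2012.07726.

\bibitem{K11} P. Keevash, Hypergraph Tur\'an problems, in \emph{Surveys in Combinatorics 2011}, Cambridge University Press, 2011.

\bibitem{L23} S. Letzter, Hypergraphs with no tight cycles, arXiv:2106.12082.

\bibitem{MPS} D. Mubayi, O. Pikhurko and B. Sudakov, Hypergraph Tur\'an problem: some open questions, AIM workshop problem list, 2011.

\bibitem{ST22} B. Sudakov and I. Tomon, The extremal number of tight cycles, arXiv:2009.00528.

\bibitem{T24} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, arXiv:2201.12309.

\bibitem{V16} J. Verstra\"ete, Extremal problems for cycles in graphs, in \emph{Recent Trends in Combinatorics}, Springer, 2016.

\end{thebibliography}

\end{document}
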